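\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\DB}{\mathbb{D}}
\newcommand{\TB}{\mathbb{T}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\MU}{\vec{\mu}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Norm-expanding $m$-isometries, and Dirichlet integrals with positive weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

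\begin{abstract}
We extend Richter's representation of $2$-isometries by positive Dirichlet integrals to norm-expanding $m$-isometries of every order. Up to an arbitrarily small relative error, the square of the norm is an isometric term plus a Dirichlet integral with a positive semi-definite matrix weight. The number of derivatives involved depends only on $m$ and on the error. The result holds in any multiplicity, and for all norm-expanding $m$-concave operators. It follows that these operators are similar to restrictions of a normal operator plus a commuting nilpotent, and that the corresponding multiplier algebras satisfy the one-function corona theorem. We also prove that every concave operator is similar to a completely hyperexpansive one.
\end{abstract}

\section{Introduction}

For a bounded operator $T$ on a separable complex Hilbert space $\HC$, put
\[
\beta_j(T)=\sum_{i=0}^j(-1)^{j-i}\binom{j}{i}T^{*i}T^i,\quad j\ge0.
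\]
The operator is an \textit{$m$-isometry} if $\beta_m(T)=0$, it is \textit{$m$-concave} if $\beta_m(T)\le0$, and it is \textit{norm-expanding} if $\beta_1(T)\ge0$. These classes are studied in \cite{Agler,AS,Shimorin}. A $2$-concave operator is called \textit{concave}, and is automatically norm-expanding. We say that $T$ is \textit{analytic} if $\bigcap_kT^k\HC=\{0\}$, and that $T$ has the \textit{wandering subspace property} if the spaces $T^k\ker T^*$, $k\ge0$, span a dense subspace.

Write $P_\mu$ for the Poisson extension of $\mu$ from the unit circle $\TB$ to the unit disc $\DB$, and $\mathrm{d}A$ for area measure. The function theory of $2$-isometries rests on a theorem of Richter \cite{Richter91}:

\begin{proposition}\label{prop:Richter}
An analytic $2$-isometry with $\dim\ker T^*=1$ is unitarily equivalent to multiplication by $z$ on the space of analytic functions normed by
\[
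\|f\|_{H^2}^2+\frac1\pi\int_\DB|f'|^2P_\mu\dd A,
\]
for some finite positive measure $\mu$ on $\TB$.
\end{proposition}

Two features make this formula useful. The integrand at a point depends only on the behaviour of $f$ at that point, and it is non-negative. Hence a pointwise estimate gives a norm estimate. For higher orders, Rydhe \cite{Rydhe} found a formula which has the first feature:

\begin{proposition}\label{prop:Rydhe}
Let $T$ be an $m$-isometry with a cyclic unit vector $e$. There is a tuple $\MU=(\mu_0,\ldots,\mu_{m-1})$ of distributions on $\TB$ such that, for each polynomial $f$, the number $\|f(T)e\|^2$ equals
\[
\|f\|_{\MU}^2=\mu_0(|f|^2)+\sum_{j=1}^{m-1}\lim_{r\to1^-}\frac{1}{j!(j-1)!\pi}\int_{r\DB}|f^{(j)}|^2P_{\mu_j}(1-|z|^2)^{j-1}\dd A.
\]
\end{proposition}

The tuples which arise are called \textit{allowable}. The second feature is lost here. Only $\mu_{m-1}$ has to be positive. The other terms may be negative, and the integrals may converge only conditionally \cite[Section 6]{Rydhe}. Signs cannot be avoided by assuming $T$ to be norm-expanding: Luo and Rydhe \cite{LR} showed that if $m\ge3$, then a norm-expanding strict $m$-isometric shift with $\beta_1(T)$ of finite rank never comes from a tuple of positive measures.

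Positive formulas are known for special classes. Olofsson \cite{Olofsson} treated $2$-isometries of any multiplicity, and Aleman \cite{Aleman} treated completely hyperexpansive shifts. Ghara, Gupta and Reza \cite{GGR} identified the $m$-isometries given by tuples of positive measures, through a list of additional operator inequalities. Luo, Gu and Richter \cite{LGR} described the norm-expanding $m$-isometric shifts with $\beta_1(T)$ of finite rank by higher order local Dirichlet integrals. The more general model of Kujur and Reza \cite{KR} again involves distributions.

We obtain a positive formula for all norm-expanding $m$-concave operators. For such $T$, let $\EC=\ker T^*$, let $P$ be the orthogonal projection onto $\EC$, and let $L=(T^*T)^{-1}T^*$. Following Shimorin \cite{Shimorin}, we attach to $x\in\HC$ the $\EC$-valued analytic function
\[
\hat x(z)=P(I-zL)^{-1}x,\quad z\in\DB.
\]
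Then $\widehat{Tx}=z\hat x$, and $\hat e=e$ for $e\in\EC$. A \textit{positive weight of order $n$} is a weakly measurable, locally bounded function $W=(W_{jk})_{j,k=1}^n$ on $\DB$ whose values are positive operators on $\EC^n$. Its Dirichlet integral is
\[
\DC_W(f)=\frac1\pi\int_\DB\sum_{j,k=1}^n\bigl\langle W_{jk}(z)f^{(k)}(z),f^{(j)}(z)\bigr\rangle\dd A(z).
\]
The following theorem is proved in Section \ref{sec:Model}.

\begin{theorem}\label{thm:Main}
Let $m\ge2$ and $0<\delta<1$. There is an integer $n\le8m^4\delta^{-2}$ with the following property. For every norm-expanding $m$-concave operator $T$ there are a positive weight $W$ of order $n$, a unitary operator $U$ on a Hilbert space $\KC$, and a contraction $V:\HC\to\KC$ with $VT=UV$, such that
\begin{equation}\label{eq:Main}
(1-\delta)^2\|x\|^2\le\|Vx\|^2+\DC_W(\hat x)\le(1+\delta)^2\|x\|^2,\quad x\in\HC.
\end{equation}
If $T$ has the wandering subspace property, then $\|Vx\|=\|\hat x\|_{H^2}$. In that case $x\mapsto\hat x$ is a similarity between $T$ and multiplication by $z$ on the closure of the $\EC$-valued polynomials in the norm $(\|f\|_{H^2}^2+\DC_W(f))^{1/2}$.
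\end{theorem}

\begin{remark}
The integer $n$ depends neither on $\|T\|$ nor on $\dim\EC$. The operator $V$ lets us dispense with both analyticity and the wandering subspace property. This matters, since analytic norm-expanding $m$-isometries can fail to have the latter property \cite{Kujur,Hereditary}.
\end{remark}

Sections \ref{sec:Jordan}--\ref{sec:Concave} contain the following applications of the theorem and its method:
\begin{itemize}
\item Every norm-expanding $m$-concave operator is similar to the restriction of $M+N$ to an invariant subspace, where $M$ is normal and $N$ is a nilpotent commuting with $M$ (Corollary \ref{cor:Jordan}).
\item For every allowable tuple with norm-expanding shift, $\|f\|_{\MU}^2$ is comparable to an absolutely convergent integral with non-negative integrand (Corollary \ref{cor:Tuples}).
\item If $\varphi$ and $\psi$ are multipliers of a scalar model space and $|\psi|\le|\varphi|$, then $\varphi$ divides a fixed power of $\psi$ in the multiplier algebra. In particular, the spectrum of a multiplier is the closure of its range (Theorem \ref{thm:Multipliers}).
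\item Up to similarity, the concave operators are exactly the completely hyperexpansive ones (Theorem \ref{thm:Concave}).
\end{itemize}

Unlike Proposition \ref{prop:Richter}, our theorem gives an equivalent norm and not an identity. It does not decide which tuples are allowable, and it does not cover $m$-isometries that are not norm-expanding. We return to these points in Section \ref{sec:Remarks}.

The proof starts from an identity used by Richter \cite{Richter88}, which expresses the non-isometric part of $\|x\|^2$ as the squared $H^2$-norm of a vector-valued function $F_x$. We expand $F_x$ with respect to $n$ different wavelets, each of which reproduces this norm. The coefficients at a point $a\in\DB$ are not determined by finitely many derivatives of $\hat x$ at $a$. However, on $(T-a)^{n+1}\HC$ they are governed by a sequence with a concavity property, and this forces the first coefficient to be much smaller than the rest. An orthogonal projection then removes the non-local part at a cost of order $1/n$.

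\section{Notation and preliminaries}\label{sec:Prelim}

For $F$ in a vector-valued Hardy space and a scalar $\psi\in H^2$, we let $\langle F,\psi\rangle$ be the vector $\frac1{2\pi}\int_0^{2\pi}F(e^{it})\overline{\psi(e^{it})}\dd t$. For $a\in\DB$, put
\[
b_a(z)=\frac{z-a}{1-\bar az},\qquad\kappa_a(z)=\frac{(1-|a|^2)^{1/2}}{1-\bar az},\qquad\mathrm{d}\tau(a)=\frac{\mathrm{d}A(a)}{\pi(1-|a|^2)^2}.
\]
The functions $\kappa_ab_a^j$, $j\ge0$, are orthonormal in $H^2$, and $\kappa_ab_a^j\perp b_a^{l}H^2$ when $j<l$. We write $\nabla p(s)=p(s+1)-p(s)$. Note that $\beta_{j+1}(T)=T^*\beta_j(T)T-\beta_j(T)$. Hence $\nabla^j$ maps the sequence $\|T^sx\|^2$ to $\langle\beta_j(T)T^sx,T^sx\rangle$.

If $T$ is $m$-concave, then summing $m$ times shows that $\|T^s\|^2=O(s^{m-1})$. So $\sigma(T)\subset\overline\DB$, and $b_a(T)$ and $\kappa_a(T)$ are defined. Multiplying out gives
\begin{equation}\label{eq:Mobius}
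b_a(T)^*Xb_a(T)-X=\kappa_a(T)^*(T^*XT-X)\kappa_a(T)
\end{equation}
for every bounded operator $X$. By induction,
\begin{equation}\label{eq:MobiusBeta}
\beta_j(b_a(T))=\kappa_a(T)^{*j}\beta_j(T)\kappa_a(T)^j.
\end{equation}
In particular $b_a(T)$ is $m$-concave, and it is norm-expanding if $T$ is.

Now let $T$ be norm-expanding and $m$-concave, and write $\Delta=\beta_1(T)$. Then $LT=I$ and $TL=I-P$, so $\|Lx\|\le\|TLx\|\le\|x\|$. For $z\in\DB$ we define
\[
R_z=L(I-zL)^{-1},\qquad F_x(z)=\Delta^{1/2}R_zx=\sum_{k\ge0}z^k\Delta^{1/2}L^{k+1}x.
\]
The next lemma collects standard facts, cf.\ \cite{Richter88,Shimorin}.

\begin{lemma}\label{lemma:Basic}
Let $x\in\HC$, $a,z\in\DB$, and $n\ge0$.
\begin{enumerate}[(i)]
\item $x=\sum_{j=0}^n\frac1{j!}(T-a)^j\hat x^{(j)}(a)+(T-a)^{n+1}R_a^{n+1}x$.
\item $R_zb_a(T)=b_a(z)R_z+\kappa_a(z)\kappa_a(T)$.
\item $\|x\|^2=\|\hat x\|_{H^2}^2+\lim_k\|L^kx\|^2+\|F_x\|_{H^2}^2$.
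\item There are a unitary $U$ and a contraction $V$ with $VT=UV$ and $\|Vx\|^2=\|x\|^2-\|F_x\|_{H^2}^2$. If $T$ has the wandering subspace property, then $\|Vx\|=\|\hat x\|_{H^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ Since $(T-a)L=I-aL-P$, we have $x=\hat x(a)+(T-a)R_ax$. Iterate this, and use $\hat x^{(j)}(a)=j!P(I-aL)^{-1}R_a^jx$.

$(ii)$ Combine $R_z(T-z)=I$ with $b_a(T)-b_a(z)=\kappa_a(z)(T-z)\kappa_a(T)$.

$(iii)$ Iterate $\|x\|^2=\|Px\|^2+\|TLx\|^2=\|Px\|^2+\|Lx\|^2+\|\Delta^{1/2}Lx\|^2$.

$(iv)$ We have $\|F_{Tx}\|_{H^2}^2=\|\Delta^{1/2}x\|^2+\|F_x\|_{H^2}^2$. So $T$ is isometric for the form $\|x\|^2-\|F_x\|_{H^2}^2$, which is non-negative by $(iii)$. Let $V$ be the canonical map into the Hausdorff completion for this form, and let $U$ be a unitary extension of the induced isometry. The contraction $L$ satisfies $L^{k+1}T^k\EC=\{0\}$. Under the wandering subspace property we therefore have $L^k\to0$ strongly, and $(iii)$ gives the last claim.
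\end{proof}

Our wavelets are the functions
\[
\psi_{a,j}=\kappa_ab_a^j\,\bigl(b_a-b_a(1)\bigr),\quad a\in\DB,\ j\ge0.
\]
They satisfy a case of Calder\'on's reproducing formula, cf.\ \cite{GM}. We need the exact constants.

\begin{lemma}\label{lemma:Wavelets}
If $F$ belongs to the Hardy space with values in a Hilbert space, then
\[
\int_\DB\|\langle F,\psi_{a,j}\rangle\|^2\dd\tau(a)=\frac{\|F\|_{H^2}^2}{j+1}.
\]
\end{lemma}
\begin{proof}
By taking coordinates we may assume that $F$ is scalar. Let $\gamma(w)=\frac{w-i}{w+i}$, and let $\Gamma F(w)=\pi^{-1/2}(w+i)^{-1}F(\gamma(w))$. This is a unitary map onto the Hardy space of the upper half-plane. Write $a=\gamma(u+iv)$, so that $\mathrm{d}\tau=\mathrm{d}u\dd v/(4\pi v^2)$. Then $b_a(\gamma(w))=b_a(1)\gamma(\frac{w-u}{v})$, and $\Gamma\kappa_a$ is a normalized reproducing kernel at $u+iv$. Hence $\Gamma\psi_{a,j}$ is a unimodular multiple of $v^{-1/2}\Psi(\frac{w-u}{v})$, where $\Psi=\Gamma\psi_{0,j}$.

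Let $\mathcal F$ be the unitary Fourier transform. By Plancherel's theorem in the variable $u$, our integral equals
\[
\frac12\int_0^\infty|\mathcal F\Gamma F(\xi)|^2\int_0^\infty|\mathcal F\Psi(v\xi)|^2\,\frac{\mathrm{d}v}{v}\dd\xi.
\]
The inner integral does not depend on $\xi$. So the result is $C_j\|F\|_{H^2}^2$, with $C_j$ independent of $F$. We take $F=1$. Since $b_a(0)-b_a(1)=-(1-|a|^2)/(1-\bar a)$,
\[
C_j=\int_\DB|\psi_{a,j}(0)|^2\dd\tau(a)=\frac1\pi\int_\DB|a|^{2j}\frac{1-|a|^2}{|1-a|^2}\dd A(a)=\frac1{j+1}.\qedhere
\]
\end{proof}

Concavity will enter through the following extrapolation inequality.

\begin{lemma}\label{lemma:Extrapolation}
Let $r,q\ge1$ be integers, and put $t=r^2q$. If $p(0),p(1),\ldots$ are non-negative and $\nabla^rp\le0$, then
\[
p(t)\le\frac7{q^2}\sum_{j=1}^tj\,p(t-j).
\]
\end{lemma}
\begin{proof}
Every divided difference of $p$ of order $r$ is non-positive. For consecutive nodes this is the hypothesis. If $s_0<\dots<s_r$ omit an integer $s$ between $s_0$ and $s_r$, then
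\[
(s_r-s_0)\,p[s_0,\ldots,s_r]=(s-s_0)\,p[s_0,\ldots,s_{r-1},s]+(s_r-s)\,p[s_1,\ldots,s_r,s],
\]
so the claim follows by induction on $s_r-s_0$.

Fix an integer $h$ with $1\le h\le q$. By the claim, $p(t)$ is at most the value at $t$ of the polynomial which interpolates $p$ at the points $t-hi^2$, $1\le i\le r$. The Lagrange coefficients are
\[
\prod_{\substack{1\le l\le r\\ l\ne i}}\frac{l^2}{l^2-i^2}=(-1)^{i-1}\frac{2(r!)^2}{(r-i)!(r+i)!},
\]
and have modulus at most $2$. Hence $p(t)\le2\sum_{i=1}^rp(t-hi^2)$. Multiplying by $h$ and summing over $h$, we get
\[
\frac{q^2}2p(t)\le2\sum_{i=1}^r\frac1{i^2}\sum_{h=1}^qhi^2p(t-hi^2)\le\frac{\pi^2}3\sum_{j=1}^tj\,p(t-j).
\]
Finally, $2\pi^2/3<7$.
\end{proof}

\section{The model theorem}\label{sec:Model}

Let $T$ be norm-expanding and $m$-concave, $m\ge2$, and let $0<\delta<1$. We set
\[
q=\lceil7m^2\delta^{-2}\rceil,\qquad n=(m-1)^2q+1.
\]
Then $n\le m^2q\le8m^4\delta^{-2}$, and $7n/q^2\le\delta^2$. For $a\in\DB$, define $Z_a:\HC\to\HC^n$ by
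\[
Z_ax=\Bigl(\sqrt{j+1}\,\langle F_x,\psi_{a,j}\rangle\Bigr)_{j=0}^{n-1}.
\]
This operator depends continuously on $a$. By Lemma \ref{lemma:Wavelets},
\begin{equation}\label{eq:Z}
\int_\DB\|(Z_ax)_0\|^2\dd\tau(a)=\|F_x\|_{H^2}^2,\qquad\int_\DB\|Z_ax\|^2\dd\tau(a)=n\|F_x\|_{H^2}^2.
\end{equation}
So, on average, the component with index $0$ carries the fraction $1/n$ of $\|Z_ax\|^2$. The main point of the proof is that on $(T-a)^{n+1}\HC$ this fraction is $O(1/n^2)$.

\begin{lemma}\label{lemma:Key}
If $v=(v_j)_{j=0}^{n-1}$ belongs to the closure of $Z_a(T-a)^{n+1}\HC$, then $\|v_0\|^2\le7q^{-2}\|v\|^2$.
\end{lemma}
\begin{proof}
Write $B=b_a(T)$, $K=\kappa_a(T)$, and $\eta=b_a(1)$. Since $(T-a)^{n+1}\HC=B^{n+1}\HC$, it suffices to consider $v=Z_ax$ with $x=B^{n+1}y$. Repeated use of Lemma \ref{lemma:Basic} $(ii)$ gives
\[
F_x(z)=\sum_{j=0}^n\kappa_a(z)b_a(z)^j\,\Delta^{1/2}KB^{n-j}y+b_a(z)^{n+1}F_y(z).
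\]
Recall that $\psi_{a,j}=\kappa_ab_a^{j+1}-\eta\kappa_ab_a^j$. By orthogonality,
\begin{equation}\label{eq:Coefficients}
\langle F_x,\psi_{a,j}\rangle=\Delta^{1/2}KB^{n-1-j}y',\quad0\le j\le n-1,
\end{equation}
where $y'=(I-\bar\eta B)y$.

Put $p(s)=\|\Delta^{1/2}KB^sy'\|^2$. By \eqref{eq:MobiusBeta}, $p(s)=\langle\beta_1(B)B^sy',B^sy'\rangle$, and
\[
\nabla^{m-1}p(s)=\langle\beta_m(B)B^sy',B^sy'\rangle\le0.
\]
By \eqref{eq:Coefficients}, $\|v_j\|^2=(j+1)p(n-1-j)$. Now apply Lemma \ref{lemma:Extrapolation} with $r=m-1$ and $t=n-1$.
\end{proof}

Let $\Pi_a$ be the orthogonal projection of $\HC^n$ onto the orthogonal complement of $Z_a(T-a)^{n+1}\HC$, and define $\Lambda_a:\HC\to\HC$ by
\[
\Lambda_ax=(\Pi_aZ_ax)_0.
\]
If $A_a=Z_a(T-a)^{n+1}$, then $\Pi_a$ is the strong limit of $(I+lA_aA_a^*)^{-1}$ as $l\to\infty$. Hence $a\mapsto\Lambda_a$ is strongly measurable. It is also locally bounded.

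\begin{proposition}\label{prop:Lambda}
The operator $\Lambda_a$ vanishes on $\EC$ and on $(T-a)^{n+1}\HC$, and
\[
(1-\delta)^2\|F_x\|_{H^2}^2\le\int_\DB\|\Lambda_ax\|^2\dd\tau(a)\le(1+\delta)^2\|F_x\|_{H^2}^2,\quad x\in\HC.
\]
\end{proposition}
\begin{proof}
If $e\in\EC$, then $Le=0$, so $F_e=0$ and $\Lambda_ae=0$. The vanishing on $(T-a)^{n+1}\HC$ is built into the definition. The vector $(I-\Pi_a)Z_ax$ satisfies the hypothesis of Lemma \ref{lemma:Key}, and so
\[
\|(Z_ax)_0-\Lambda_ax\|^2\le7q^{-2}\|(I-\Pi_a)Z_ax\|^2\le7q^{-2}\|Z_ax\|^2.
\]
By the second identity in \eqref{eq:Z},
\[
\int_\DB\|(Z_ax)_0-\Lambda_ax\|^2\dd\tau(a)\le7nq^{-2}\|F_x\|_{H^2}^2\le\delta^2\|F_x\|_{H^2}^2.
\]
The first identity in \eqref{eq:Z} and the triangle inequality in $L^2(\tau;\HC)$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Let $C_j(a)=\frac1{j!}\Lambda_a(T-a)^j|_\EC$. By Lemma \ref{lemma:Basic} $(i)$ and Proposition \ref{prop:Lambda},
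\begin{equation}\label{eq:Local}
\Lambda_ax=\sum_{j=1}^nC_j(a)\hat x^{(j)}(a).
\end{equation}
Put $W_{jk}(a)=(1-|a|^2)^{-2}C_j(a)^*C_k(a)$. This is a positive weight of order $n$, and $\DC_W(\hat x)=\int_\DB\|\Lambda_ax\|^2\dd\tau(a)$. Take $U$ and $V$ from Lemma \ref{lemma:Basic} $(iv)$. Adding $\|Vx\|^2$ to the inequalities of Proposition \ref{prop:Lambda} gives \eqref{eq:Main}.

Under the wandering subspace property, $\|Vx\|=\|\hat x\|_{H^2}$. Moreover, the vectors $\sum_kT^ke_k$, with finitely many non-zero $e_k\in\EC$, are dense in $\HC$, and they correspond to the polynomials $\sum_kz^ke_k$. This gives the last assertion.
\end{proof}

\begin{example}
Let $T$ be the shift of Proposition \ref{prop:Richter}, with $\mu$ the unit point mass at $1$. Then $\|\Delta^{1/2}f\|=|f(1)|$. The function $y'$ in \eqref{eq:Coefficients} vanishes at $1$, so $\Pi_a=I$. The same computation shows that $\Lambda_a$ vanishes on $(z-a)^2\HC$, and that $\|\Lambda_ab_a\|=|\kappa_a(1)|$. Therefore
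\[
\DC_W(f)=\frac1\pi\int_\DB|f'(a)|^2\frac{1-|a|^2}{|1-a|^2}\dd A(a),
\]
and the construction returns Richter's weight.
\end{example}

\section{Jordan extensions, and allowable tuples}\label{sec:Jordan}

The problem of extending an operator to the sum of a normal operator and a commuting nilpotent goes back to Helton, see \cite{BH}. McCullough and Russo \cite{MR} determined which $3$-isometries extend to a unitary operator plus a commuting nilpotent of order two. The Dirichlet shift is not among them. Once the normal part may have spectrum inside the disc, the whole norm-expanding class is covered, up to similarity.

\begin{corollary}\label{cor:Jordan}
Let $T$, $\delta$ and $n$ be as in Theorem \ref{thm:Main}. There are a normal contraction $M$, a bounded operator $N$ with $MN=NM$ and $N^{n+1}=0$, and an operator $Y$, such that $YT=(M+N)Y$ and
\[
(1-\delta)\|x\|\le\|Yx\|\le(1+2\delta)\|x\|,\quad x\in\HC.
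\]
\end{corollary}
\begin{proof}
Let $(Y_jx)(a)=\Lambda_a(T-a)^jx$. By Proposition \ref{prop:Lambda}, $Y_0:\HC\to L^2(\tau;\HC)$ is bounded, and $Y_{n+1}=0$. By the binomial theorem, $\|Y_j\|\le\|Y_0\|(1+\|T\|)^j$. If $M_0$ is multiplication by $a$ on $L^2(\tau;\HC)$, then $Y_jT=M_0Y_j+Y_{j+1}$. For $t>0$, we define on $\KC\oplus L^2(\tau;\HC)^{n+1}$
\[
M=U\oplus M_0\oplus\dots\oplus M_0,\qquad N(v,g_0,\ldots,g_n)=t^{-1}(0,g_1,\ldots,g_n,0),
\]
and we put $Yx=(Vx,Y_0x,tY_1x,\ldots,t^nY_nx)$. The algebraic relations are immediate. The norm estimate follows from \eqref{eq:Main} when $t$ is small.
\end{proof}

In the cyclic case we get the following form of Proposition \ref{prop:Rydhe}.

\begin{corollary}\label{cor:Tuples}
Let $\MU$ be an allowable $m$-tuple such that $\|zf\|_{\MU}\ge\|f\|_{\MU}$ for all polynomials $f$, and let $\delta$ and $n$ be as in Theorem \ref{thm:Main}. There are a finite positive measure $\nu$ on $\TB$, and an integrable function $(w_{jk})_{j,k=0}^n$ on $\DB$ whose values are positive semi-definite matrices, such that
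\[
(1-\delta)^2\|f\|_{\MU}^2\le\int_\TB|f|^2\dd\nu+\frac1\pi\int_\DB\sum_{j,k=0}^nw_{jk}f^{(k)}\overline{f^{(j)}}\dd A\le(1+\delta)^2\|f\|_{\MU}^2
\]
for all polynomials $f$.
\end{corollary}
\begin{proof}
Let $T$ and $e$ be as in Proposition \ref{prop:Rydhe}, and let $\nu$ be the spectral measure of $U$ at the vector $Ve$. Taylor's formula at $a$ gives
\[
\Lambda_af(T)e=\sum_{j=0}^n\frac{f^{(j)}(a)}{j!}(Y_je)(a).
\]
Take $w_{jk}(a)=\langle(Y_ke)(a),(Y_je)(a)\rangle/(j!\,k!\,(1-|a|^2)^2)$. These functions are integrable, since $Y_je\in L^2(\tau;\HC)$. Now apply \eqref{eq:Main} to $x=f(T)e$.
\end{proof}

\begin{remark}
The order has to grow with $m$. The expression in Corollary \ref{cor:Tuples} is $O(k^{2n})$ for $f=z^k$, whereas $\|z^k\|^2=1+\binom k{m-1}$ defines a norm-expanding $m$-isometric weighted shift. So $n\ge(m-1)/2$ is necessary.
\end{remark}

\section{Multipliers}\label{sec:Multipliers}

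In this section $T$ is norm-expanding and $m$-concave, and $\ker T^*$ is spanned by a cyclic unit vector. This includes all norm-expanding shifts given by allowable tuples with $\mu_0$ equal to normalized arc length. We apply Theorem \ref{thm:Main} with $\delta=1/2$, and identify $x$ with $\hat x$. Then $\HC$ is a space of scalar functions contained in $H^2$, the polynomials are dense, $L$ is the backward shift, and
\begin{equation}\label{eq:ScalarNorm}
\tfrac14\|f\|^2\le\|f\|_{H^2}^2+\int_\DB\|\Lambda_af\|^2\dd\tau(a)\le\tfrac94\|f\|^2,\quad f\in\HC.
\end{equation}
Let $\MC$ be the algebra of pointwise multipliers of $\HC$. We write $M_\varphi$ for multiplication by $\varphi$, and $\|\varphi\|_\MC$ for its norm. As usual, $\|\varphi\|_\infty\le\|\varphi\|_\MC$.

\begin{theorem}\label{thm:Multipliers}
Let $\varphi,\psi\in\MC$, with $\varphi\not\equiv0$.
\begin{enumerate}[(i)]
\item If $\inf_\DB|\varphi|>0$, then $1/\varphi\in\MC$. Consequently $\sigma(M_\varphi)=\overline{\varphi(\DB)}$ for every multiplier.
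\item If $|\psi|\le|\varphi|$ on $\DB$, then $\psi^{n+1}/\varphi\in\MC$. If in addition $\psi$ is cyclic for $T$, then so is $\varphi$.
\end{enumerate}
\end{theorem}

Part $(i)$ is the one-function corona theorem. For $2$-isometries, the full corona theorem is due to Luo \cite{Luo}. The last assertion answers, for multipliers of these spaces, the question of Brown and Shields \cite{BS} whether a function dominating a cyclic function is cyclic.

We need two lemmas. The first is a version of Havin's division property \cite{Havin}, and only uses that $T$ is norm-expanding. For $\omega\in H^\infty$, let $T_{\bar\omega}$ be the Toeplitz operator on $H^2$ with symbol $\bar\omega$. For $t>0$, let $\varphi_t$ be the outer function with $|\varphi_t|^2=|\varphi|^2+t^2$ on $\TB$ and $\varphi_t(0)>0$. Then $|\varphi_t|\ge\max\{|\varphi|,t\}$ on $\DB$.

\begin{lemma}\label{lemma:Toeplitz}
Let $\omega\in H^\infty$ and $\varphi\in\MC$.
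\begin{enumerate}[(i)]
\item $T_{\bar\omega}$ acts on $\HC$ with norm at most $\|\omega\|_\infty$.
\item If $\theta$ is inner and $\varphi/\theta\in H^\infty$, then $\varphi/\theta\in\MC$.
\item $\varphi_t\in\MC$, and $\|\varphi_t\|_\MC\le\|\varphi\|_\MC+t$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\omega$ is a polynomial, then $T_{\bar\omega}$ is a polynomial in the contraction $L$, and $(i)$ is von Neumann's inequality. The general case follows by taking Fej\'er means, since the pointwise limit of a bounded sequence in $\HC$ belongs to $\HC$ and obeys the same bound. For $(ii)$, note that $(\varphi/\theta)f=T_{\bar\theta}(\varphi f)$. For $(iii)$, let $\omega_1=\varphi/\varphi_t$ and $\omega_2=t/\varphi_t$. These lie in the unit ball of $H^\infty$, and $\varphi_t=\bar\omega_1\varphi+\bar\omega_2t$ on $\TB$. Hence $\varphi_tf=T_{\bar\omega_1}(\varphi f)+tT_{\bar\omega_2}f$.
\end{proof}

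The second lemma is where we use that the integrand in \eqref{eq:ScalarNorm} is local and non-negative.

\begin{lemma}\label{lemma:APriori}
Suppose that $|\psi|\le|\varphi|$ on $\DB$, that $\varphi\not\equiv0$, and that $\|\varphi\|_\MC,\|\psi\|_\MC\le K$. If both $g$ and $h=\psi^{n+1}g/\varphi$ belong to $\HC$, then $\|h\|\le C\|g\|$, where $C$ depends only on $n$ and $K$.
\end{lemma}
\begin{proof}
Let $\varphi(a)\ne0$. Up to a function vanishing to order $n+1$ at $a$, the quotient $\psi^{n+1}/\varphi$ equals
\[
\sum_{i+j\le n}(-1)^j\binom{n+1}i\frac{\psi(a)^{n+1-i}}{\varphi(a)^{j+1}}\,(\psi-\psi(a))^i(\varphi-\varphi(a))^j.
\]
The fraction has modulus at most $|\varphi(a)|^{n-i-j}$. So this sum is a linear combination of the functions $\psi^i\varphi^j$, $i+j\le n$, with coefficients bounded in terms of $n$ and $K$. By \eqref{eq:Local},
\[
\|\Lambda_ah\|\le C'\sum_{i+j\le n}\|\Lambda_a(\psi^i\varphi^jg)\|.
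\]
Also $\|h\|_{H^2}\le K^n\|g\|_{H^2}$. Now apply \eqref{eq:ScalarNorm} to $h$ and to each $\psi^i\varphi^jg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Multipliers}]
$(i)$ Let $|\varphi|\ge c>0$ on $\DB$, and put $\varphi_0=\varphi$. For each $t\ge0$, Lemma \ref{lemma:APriori}, applied to $\varphi_t$ and the constant $c$ with $g=\varphi_tf$, shows that $M_{\varphi_t}$ is bounded below on $\HC$. By Lemma \ref{lemma:Toeplitz} $(i)$, $T_{\bar\varphi_t}$ is invertible on $\HC$, since $1/\varphi_t\in H^\infty$. Hence the operators
\[
S_t=T_{\bar\varphi}M_\varphi+t^2I=T_{\bar\varphi_t}M_{\varphi_t},\quad t\ge0,
\]
are all bounded below on $\HC$. They depend norm-continuously on $t$, and they are invertible for large $t$. A limit of invertible operators which is bounded below is invertible. So the set of $t$ for which $S_t$ is invertible is both open and closed in $[0,\infty)$, and it contains $0$. Thus $M_\varphi$ is invertible, and $1/\varphi\in\MC$. The inclusion $\varphi(\DB)\subset\sigma(M_\varphi)$ holds because point evaluations are bounded.

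$(ii)$ By $(i)$, $\psi^{n+1}/\varphi_t\in\MC$ for $t>0$. By Lemmas \ref{lemma:Toeplitz} $(iii)$ and \ref{lemma:APriori}, the multiplier norms of these functions stay bounded as $t\to0$. The functions $\varphi_t$ converge pointwise to the outer factor $\varphi_{\mathrm{out}}$ of $\varphi$. Hence $\psi^{n+1}/\varphi_{\mathrm{out}}\in\MC$. Since $\psi^{n+1}/\varphi$ is bounded, Lemma \ref{lemma:Toeplitz} $(ii)$ lets us divide by the inner factor of $\varphi$.

As the polynomials are dense, a multiplier is cyclic if and only if it has dense range. If $M_\psi$ has dense range, then so has $M_\psi^{n+1}=M_\varphi M_{\psi^{n+1}/\varphi}$, and therefore $M_\varphi$.
\end{proof}

\section{Concave operators}\label{sec:Concave}

An operator is \textit{completely hyperexpansive} if $(-1)^j\beta_j(T)\le0$ for all $j\ge1$, see \cite{Athavale}. Aleman \cite{Aleman} proved that the analytic operators of this kind with $\dim\ker T^*=1$ are the shifts on Dirichlet spaces with superharmonic weights. Concavity is only the case $j=2$ of these inequalities. Up to similarity, it implies all of them.

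\begin{theorem}\label{thm:Concave}
Every concave operator is similar to a completely hyperexpansive operator. The condition number of the similarity is bounded by an absolute constant.
\end{theorem}

A concave operator is the direct sum of a unitary operator and an operator with the wandering subspace property \cite[Theorem 3.6]{Shimorin}. We may therefore assume that $T$ has this property. Let $\RC$ be the space of finite sums $g=\sum_ir_ie_i$, where $e_i\in\EC$ and each $r_i$ is a rational function without poles in $\overline\DB$. We identify $g$ with $\sum_ir_i(T)e_i\in\HC$. On $\RC$, the operator $R_z$ is the difference quotient at $z$.

Call a Hilbertian seminorm $[\,\cdot\,]$ on $\RC$ \textit{contractive} if $[b_ag]\le[g]$ for all $a\in\DB$ and $g\in\RC$. For a polynomial $f\in\RC$, put $D(f)=\sum_{k\ge1}[L^kf]^2$.

\begin{lemma}\label{lemma:Comparison}
For each polynomial $f\in\RC$ there is a continuous function $\sigma_f:\DB\to\EC$ such that, for every contractive seminorm,
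\[
(1-2^{-1/2})^2D(f)\le\int_\DB[\kappa_a\sigma_f(a)]^2\dd\tau(a)\le(1+2^{-1/2})^2D(f).
\]
\end{lemma}
\begin{proof}
Fix $a$, and let $\eta=b_a(1)$. Define $h_j\in\RC$ and $c_j=h_j(a)\in\EC$ by $h_0=f$ and $h_j=c_j+b_ah_{j+1}$. Put $\sigma_f(a)=c_2-\bar\eta c_1$.

Regard $F(z)=R_zf$ as a function with values in the Hausdorff completion of $(\RC,[\,\cdot\,])$. Its squared $H^2$-norm is $D(f)$. By Lemma \ref{lemma:Basic} $(ii)$,
\[
F(z)=\sum_{j=0}^2\kappa_a(z)b_a(z)^j\,\kappa_ah_{j+1}+b_a(z)^3R_zh_3.
\]
So $u_j=\langle F,\psi_{a,j}\rangle$ equals $\kappa_a(h_{j+2}-\bar\eta h_{j+1})$ for $j=0,1$. It follows that $u_0-b_au_1=\kappa_a\sigma_f(a)$, and hence
\[
\bigl|[\kappa_a\sigma_f(a)]-[u_0]\bigr|\le[u_1].
\]
By Lemma \ref{lemma:Wavelets}, $\int[u_0]^2\dd\tau=D(f)$ and $\int[u_1]^2\dd\tau=D(f)/2$. The triangle inequality in $L^2(\tau)$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Concave}]
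Let $[g]=\|\Delta^{1/2}g\|$. This seminorm is contractive, by \eqref{eq:Mobius} with $X=\Delta$. By Lemma \ref{lemma:Basic}, $\|f\|^2=\|f\|_{H^2}^2+D(f)$ for polynomials $f$.

The operators $T^{*k}\Delta T^k$ decrease to a positive operator $\Delta_\infty$ with $T^*\Delta_\infty T=\Delta_\infty$. Put
\[
G_x(z)=z\,(-\beta_2(T))^{1/2}(I-zT)^{-1}x.
\]
A telescoping sum shows that $\langle\Delta x,x\rangle=\langle\Delta_\infty x,x\rangle+\|G_x\|_{H^2}^2$. We define a second seminorm on $\RC$ by
\[
[g]_*^2=\langle\Delta_\infty g,g\rangle+\frac1\pi\int_\DB\|G'_{g(\bar z)}(z)\|^2(1-|z|^2)\dd A(z).
\]
Here $G'_e$ is the derivative of $G_e$, and we substitute $e=g(\bar z)\in\EC$ afterwards. This seminorm is contractive, by \eqref{eq:Mobius} with $X=\Delta_\infty$, and because $|b_a|\le1$.

We claim that
\begin{equation}\label{eq:Kernels}
\tfrac12[\kappa_ae]^2\le[\kappa_ae]_*^2\le[\kappa_ae]^2,\quad e\in\EC,\ a\in\DB.
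\end{equation}
The terms involving $\Delta_\infty$ agree. Let $\Phi=G_e\circ b_{\bar a}^{-1}=\sum_k\Phi_kz^k$. By partial fractions,
\[
G_{\kappa_ae}(z)=(1-|a|^2)^{1/2}\,z\,\frac{G_e(z)-G_e(\bar a)}{z-\bar a},
\]
so $\|G_{\kappa_ae}\|_{H^2}^2=\sum_{k\ge1}\|\Phi_k\|^2$. On the other hand, $|\kappa_a(\bar z)|^2(1-|z|^2)=1-|b_{\bar a}(z)|^2$. By a change of variables, the integral term in $[\kappa_ae]_*^2$ is
\[
\frac1\pi\int_\DB\|\Phi'(z)\|^2(1-|z|^2)\dd A(z)=\sum_{k\ge1}\frac k{k+1}\|\Phi_k\|^2.
\]
This proves \eqref{eq:Kernels}.

Let $D_*(f)=\sum_{k\ge1}[L^kf]_*^2$. By Lemma \ref{lemma:Comparison} and \eqref{eq:Kernels}, $D_*$ and $D$ are comparable, with absolute constants. So $\|f\|_*^2=\|f\|_{H^2}^2+D_*(f)$ extends from the polynomials to an equivalent Hilbert norm on $\HC$. We have $\|zf\|_*^2-\|f\|_*^2=[f]_*^2\ge0$. For $j\ge2$, the $j$th difference of $s\mapsto\|z^sf\|_*^2$ at $s=0$ is therefore
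\[
\frac{(-1)^{j-1}}\pi\int_\DB\|G'_{f(\bar z)}(z)\|^2(1-|z|^2)^j\dd A(z).
\]
Thus $T$ is completely hyperexpansive in the norm $\|\cdot\|_*$.
\end{proof}

\section{Concluding remarks}\label{sec:Remarks}

The concavity hypothesis in Theorem \ref{thm:Main} cannot be replaced by a bound on the growth of $\|T^k\|$. Suppose that $T$ is norm-expanding and similar to a restriction of $J=M+N$, with $M$ and $N$ as in Corollary \ref{cor:Jordan}. Expanding $(J^k-M^k)^{n+1}=0$ gives
\[
\|T^{(n+1)k}x\|\le C\|T^{nk}x\|,\quad x\in\HC,\ k\ge1.
\]
Consider a weighted shift whose weights equal $1$, except on blocks $[k_l,k_l+\sqrt{k_l}]$, on which they are constant with product $l$. This shift violates the inequality for every $n$. Yet its powers grow as slowly as we like, if the sequence $(k_l)$ is sparse enough.

Our argument loses a factor $1\pm\delta$, and the order $n$ which it produces is much larger than the lower bound $(m-1)/2$.

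\begin{question}
Does \eqref{eq:Main} hold with $\delta=0$ for some $n$ depending only on $m$? What is the least order which gives an equivalent norm?
\end{question}

As in \cite{Rydhe}, our model space is defined by completing the polynomials. We have not shown that it contains every function for which the integral is finite.

\begin{question}
In the setting of Section \ref{sec:Multipliers}, does $\HC$ contain every $f\in H^2$ with $\DC_W(f)<\infty$? Does the corona theorem for $\MC$ hold for any finite number of functions?
\end{question}

Finally, we used norm expansion both to make $L$ a contraction and to take the square root of $\Delta$. Without it, derivatives on $\TB$ have to be admitted, as a $2\times2$ Jordan block with eigenvalue $1$ shows. We do not know whether this is enough.

\begin{question}
Is every $m$-isometry similar to a restriction of a normal operator plus a commuting nilpotent?
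\end{question}

\end{document}
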